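\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\sv}{\mathrm{s}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{\bf\Large A short proof of the asymptotic product form for
generalized Jackson networks in multi-scale heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Dai, Glynn and Xu:
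in multi-scale heavy traffic, the scaled steady-state queue lengths of a
generalized Jackson network converge to independent exponential random
variables. The proof observes the stationary network over a finite time
window and uses no moment bound on the queue lengths. It requires only
finite variances of the interarrival and service times, and it allows the
loads to separate at arbitrary rates.
\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{Jack1957} showed that the steady-state queue lengths of an open
network with exponential interarrival and service times are independent.
With general distributions the model is called a generalized Jackson
network (GJN), and independence usually fails. \citet{DGX} discovered that
it returns in the limit when the traffic intensities $\rho_j$ of the $J$
stations approach one at different speeds. Taking $1-\rho_j$ of order
$r^j$, they proved that
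\begin{equation}\label{eq:intro}
\big((1-\rho_1)Z_1,\ldots,(1-\rho_J)Z_J\big)\Rightarrow
(d_1E_1,\ldots,d_JE_J)\quad\text{as } r\to0.
\end{equation}
Here $Z$ is the steady-state queue length vector, the $E_j$ are independent
exponential random variables of mean one, and the $d_j$ are explicit
constants. In this paper we prove \eqref{eq:intro} from Donsker's theorem
and elementary estimates.

The original proof is built on the basic adjoint relationship (BAR) of
\citet{BDM}, applied to truncated exponential test functions with
implicitly defined exponents. It must show that the lighter stations are
negligible conditionally on the rare event $\{Z_j=0\}$. For this it uses a
uniform bound on moments of order greater than $J$, which \citet{GCD} prove
in a separate paper by a double induction on four families of estimates.
The interarrival and service times are assumed to have more than $J+1$
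moments. The extensions to multiclass networks in \citet{DaiHuo} and to
reflecting Brownian motions in \citet{GCDG} also combine the BAR with
uniform moment bounds.

Our proof uses neither the BAR nor such a bound. It rests on one
observation. The idle time of a server, minus its nominal value, is bounded
\emph{above} by the fluctuations of the arrival, service and routing
processes. In steady state this difference has mean zero, so it is of order
$\sqrt t$ in \emph{both} directions, uniformly in the load. Three
consequences follow for a window whose length is a large multiple of
$(1-\rho_j)^{-2}$. Station $j$ empties with high probability, and so
forgets its initial state. The heavier stations hardly move on their own
scales. The lighter stations, if negligible at each fixed time, are
negligible throughout. The final queue length at station $j$ is therefore
close to a functional of random walks that are independent of the initial
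state. This gives the exponential law and the independence together.

The argument also yields more than the original statement. \citet{DGX} ask
for weaker moment conditions and for more general forms of load separation.
Theorem~\ref{thm:main} assumes only the variances that appear in the formula
for $d_j$, and only that the ratios $(1-\rho_{j+1})/(1-\rho_j)$ tend to zero.

The closest sample-path work is that of \citet{CDG}. They prove functional
limit theorems under general load separation, using strong approximation
and $2+\varepsilon$ moments, and taking the convergence of the scaled
initial queue lengths as a hypothesis. They explain the independence by
time scale separation: seen from station $j$, lighter stations are empty and
heavier ones never idle. We use this picture, which goes back to the
bottleneck analysis of \citet{ChenMand1991}. To pass from a functional
limit to a steady-state limit one ordinarily proves tightness first. In
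conventional heavy traffic, \citet{GamaZeev2006} and \citet{BudhLee2009} do
so with Lyapunov functions, and \citet{Puha2025} does so by bounding suprema
over an infinite horizon. Our upper bound on idleness is the inequality of
\citet{HarrReim1981} that Puhalskii also uses. Pairing it with the zero
mean is what lets us omit a separate tightness proof. From \citet{DGX} we
take the recursive form of Proposition~\ref{pro:step}, the vector $u$ in
\eqref{eq:u}, and the variance calculation of Lemma~\ref{lem:sigma}. All of
these ingredients are proved below.

\section{Generalized Jackson networks}\label{sec:gjn}

The model is that of \citet{DGX}. The stations $i\in\J=\{1,\ldots,J\}$ each
have one server and an unlimited buffer, and serve jobs in order of arrival.
Station $i$ has an external arrival rate $\alpha_i\ge0$, a service rate
$\mu_i>0$, and three i.i.d.\ sequences $T_{\ex,i}(n)$, $T_{\sv,i}(n)$ and
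$\Phi_i(n)$, $n\ge1$. All these sequences are independent. The variables
$T_{\ex,i}(n)$ and $T_{\sv,i}(n)$ are nonnegative, with mean one and
variances $c_{\ex,i}^2$ and $c_{\sv,i}^2$. The interarrival times are
$T_{\ex,i}(n)/\alpha_i$ and the service times are $T_{\sv,i}(n)/\mu_i$. If
$\alpha_i=0$, the external arrival terms of station $i$ are omitted
throughout.

The vector $\Phi_i(n)$ routes the $n$th job to finish at station $i$. With
probability $P_{ik}$ it is the $k$th unit vector $e^{(k)}$, and the job
joins station $k$. Otherwise it is zero, and the job leaves. The matrix $P$
is transient, so $(I-P)^{-1}=\sum_{n\ge0}P^n$ has nonnegative entries. A
prime denotes transpose.

\medskip\noindent\textbf{Traffic equation.}
The nominal arrival rates are the solution of
\begin{equation}\label{eq:traffic}
\lambda=\alpha+P'\lambda .
\end{equation}
Every station is reachable by some job, that is, $\lambda_i>0$. The traffic
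intensity of station $i$ is $\rho_i=\lambda_i/\mu_i$.

\medskip\noindent\textbf{Markov process.}
Let $Z_i(t)$ count the jobs at station $i$, and let $R_{\ex,i}(t)$ be the
time to its next external arrival. Let $R_{\sv,i}(t)$ be the remaining
service time or, if the station is empty, the service time of its next job.
The process $X=(Z,R_\ex,R_\sv)$ is Markov, with right-continuous paths. We
take the sequences above independent of $X(0)$, and index them as follows.
At the $n$th external arrival after time zero, $R_{\ex,i}$ is reset to
$T_{\ex,i}(n)/\alpha_i$. At the $n$th service completion, $R_{\sv,i}$ is
reset to $T_{\sv,i}(n)/\mu_i$.

\section{Multi-scale heavy traffic and the main result}\label{sec:main}

Consider networks indexed by $r\in(0,1)$ that differ only in their service
rates $\mu^{(r)}$, and put $\delta_j^{(r)}=\mu_j^{(r)}-\lambda_j$.

\begin{assumption}[Multi-scale heavy traffic]\label{ass:mscale}
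Each $\delta^{(r)}_j$ is positive, and as $r\to0$,
\[
\delta_1^{(r)}\to0,\qquad
\delta^{(r)}_{j+1}/\delta^{(r)}_j\to0,\quad j=1,\ldots,J-1 .
\]
\end{assumption}

\begin{assumption}[Moment]\label{ass:moment}
The variances $c_{\ex,i}^2$ and $c_{\sv,i}^2$ are finite.
\end{assumption}

\begin{assumption}[Stability]\label{ass:stable}
For each $r$, the process $X^{(r)}$ has a stationary distribution.
\end{assumption}

\citet{DGX} assume that $\delta_j^{(r)}=b_jr^j$ with $b_j>0$, that moments of
some order above $J+1$ are finite, and that $X^{(r)}$ is positive Harris
recurrent. These conditions imply ours, so the following result contains
their Theorem~3.1. We write $Z^{(r)}$ for the queue length vector under a
stationary distribution.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:mscale}--\ref{ass:stable}, as $r\to0$,
\[
\Big((1-\rho_1^{(r)})Z_1^{(r)},\ldots,(1-\rho_J^{(r)})Z_J^{(r)}\Big)
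\Rightarrow(d_1E_1,\ldots,d_JE_J),
\]
where $E_1,\ldots,E_J$ are independent exponential random variables of mean
one, and
\begin{align}
d_j&=\frac{\sigma_j^2}{2\lambda_j(1-w_{jj})},\label{eq:dj}\\
\sigma_j^2&=\sum_{i<j}\alpha_i\big(w_{ij}^2c_{\ex,i}^2+w_{ij}(1-w_{ij})\big)
+\alpha_jc_{\ex,j}^2
+\sum_{i>j}\lambda_i\big(w_{ij}^2c_{\sv,i}^2+w_{ij}(1-w_{ij})\big)\nonumber\\
&\quad+\lambda_j\big((1-w_{jj})^2c_{\sv,j}^2+w_{jj}(1-w_{jj})\big).
\label{eq:sigma}
\end{align}
\end{theorem}

The numbers $w_{ij}$ are defined by
\begin{equation}\label{eq:w}
w_{ij}=P_{ij}+\sum_{k<j}P_{ik}w_{kj},\qquad i,j\in\J .
\end{equation}
Principal submatrices of $P$ are transient, so \eqref{eq:w} has a unique
solution, and it is nonnegative. In words, $w_{ij}$ is the probability that
a job leaving station $i$ reaches station $j$ with intermediate visits only
to stations below $j$. For a fixed $j$, put
\begin{equation}\label{eq:u}
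u=(w_{1j},\ldots,w_{j-1,j},1,0,\ldots,0)' .
\end{equation}
Equation \eqref{eq:w} says that $(Pu)_i=w_{ij}$ for every $i$, so
\begin{equation}\label{eq:IPu}
(I-P)u=(0,\ldots,0,\,1-w_{jj},\,-w_{j+1,j},\ldots,-w_{Jj})' .
\end{equation}
In particular $w_{jj}<1$. Otherwise $(I-P)u\le0$, which would give $u\le0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $X(\cdot)$ is stationary, Assumptions~\ref{ass:mscale}--\ref{ass:stable}
are in force, and we drop the superscript $r$. We take $r$ small enough that
$1\ge\delta_1\ge\cdots\ge\delta_J$. The letter $C$ denotes finite constants
that depend only on $\alpha$, $P$ and the laws of the $T_{\ex,i}(1)$ and
$T_{\sv,i}(1)$. For $\eta\in\R^J$ with $\eta\le0$, let
\[
G_j(z)=\exp\Big(\sum_{k\ge j}\eta_k\delta_kz_k\Big),\quad j\in\J,
\qquad G_{J+1}(z)=1 .
\]

\begin{proposition}\label{pro:step}
For every $j\in\J$ and $\eta\le0$, as $r\to0$,
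\[
\E G_j(Z(0))-\frac{1}{1-\lambda_jd_j\eta_j}\,\E G_{j+1}(Z(0))\to0 .
\]
\end{proposition}

Applying the proposition for $j=1,\ldots,J$ shows that the Laplace transform
of $(\delta_jZ_j(0))_{j\in\J}$ converges to that of
$(\lambda_jd_jE_j)_{j\in\J}$. Since $1-\rho_j=\delta_j/\mu_j$ and
$\mu_j\to\lambda_j$, Theorem~\ref{thm:main} follows.
Section~\ref{sec:dyn} sets out the estimates that we need, and
Section~\ref{sec:step} proves the proposition.

\subsection{Noise and idleness}\label{sec:dyn}

Define the unused service capacity of station $i$ and its centered version by
\[
Y_i(t)=\mu_i\int_0^t1\{Z_i(s)=0\}\,ds,\qquad K_i(t)=Y_i(t)-\delta_it .
\]
Arrivals and services can be treated together as \emph{clocks} $q$, with the
following data.
\[
\begin{array}{c|cccc}
\text{clock }q&\text{nominal rate }\nu_q&\text{jump }\Delta_q(n)
&\text{elapsed time }\tau_q(t)&\text{residual }\bar R_q(t)\\ \hline
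(\ex,i)&\alpha_i&e^{(i)}&\alpha_it&\alpha_iR_{\ex,i}(t)\\
(\sv,i)&\lambda_i&\Phi_i(n)-e^{(i)}&\lambda_it-K_i(t)&\mu_iR_{\sv,i}(t)
\end{array}
\]
Note that $\lambda_it-K_i(t)$ is $\mu_i$ times the busy time of station $i$.
If $A_q(t)$ is the number of times clock $q$ rings in $(0,t]$, then
\begin{equation}\label{eq:clock}
Z(t)=Z(0)+\sum_q\sum_{n\le A_q(t)}\Delta_q(n),\qquad
\sum_{n\le A_q(t)}T_q(n)=\tau_q(t)+\bar R_q(t)-\bar R_q(0).
\end{equation}
Let $m_q=\E\Delta_q(1)$, and introduce the independent mean-zero random walks
\[
U_q(n)=\sum_{k\le n}\big(\Delta_q(k)-m_qT_q(k)\big).
\]
By \eqref{eq:traffic},
$\sum_qm_q\tau_q(t)=\alpha t-(I-P')(\lambda t-K(t))=(I-P')K(t)$.
Hence \eqref{eq:clock} gives a form of the usual decomposition of
\citet{Reim1984},
\begin{equation}\label{eq:dyn}
Z(t)=Z(0)+N(t)+(I-P')K(t),
\end{equation}
in which the noise is
\begin{equation}\label{eq:N}
N(t)=\sum_q\Big[U_q(A_q(t))+m_q\big(\bar R_q(t)-\bar R_q(0)\big)\Big].
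\end{equation}

For a path $f$, write $\|f\|_t=\sup_{s\le t}|f(s)|$ and
$\osc(f,[s,t])=\sup_{x,y\in[s,t]}|f(x)-f(y)|$, where $|\cdot|$ is the
Euclidean norm. The first lemma is a routine renewal estimate, proved in
Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:noise}
For $t\ge1$ and every clock $q$,
\[
\E\bar R_q(0)\le C,\qquad \E\|N\|_t\le C\sqrt t,\qquad
\E|A_q(t)-\tau_q(t)|\le C\sqrt t .
\]
\end{lemma}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:idle}
For $i\in\J$ and $0\le s\le t$,
\begin{equation}\label{eq:upper}
K_i(t)-K_i(s)\le C\osc(N,[s,t])\qquad\text{and}\qquad \E K_i(t)=0 .
\end{equation}
Consequently, for $t\ge1$,
\begin{equation}\label{eq:sqrt}
\E|K_i(t)|\le C\sqrt t,\qquad
\E|Z(t)-Z(0)|\le C\sqrt t,\qquad
\Prob\{Y_i(t)=0\}\le\frac{C}{\delta_i\sqrt t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_i=\max_{x\in[s,t]}(K_i(x)-K_i(s))\ge0$. The function $K_i$ is
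continuous and decreases while $Z_i>0$. So either $k_i=0$, or $k_i$ is the
supremum of $K_i(x)-K_i(s)$ over the times $x\in[s,t]$ with $Z_i(x)=0$. At
such a time $Z_i(x)-Z_i(s)\le0$, and \eqref{eq:dyn} gives
\[
K_i(x)-K_i(s)\le \osc(N,[s,t])+\sum_{\ell\in\J}P_{\ell i}k_\ell .
\]
In either case, the $i$th component of $(I-P')k$ is at most
$\osc(N,[s,t])$. Multiplying by the nonnegative matrix $(I-P')^{-1}$ proves
the inequality in \eqref{eq:upper}.

By stationarity, $\E K(t)/t$ does not depend on $t>0$. Fix $r$ and let
$t\to\infty$. Stationarity and Lemma~\ref{lem:noise} give
$(Z(t)-Z(0)-N(t))/t\to0$ in probability, so $K(t)/t\to0$ in probability by
\eqref{eq:dyn}. Since $K(t)/t$ is bounded, its mean is zero.

It follows that
$\E|K_i(t)|=2\,\E[K_i(t)^+]\le C\,\E\|N\|_t\le C\sqrt t$. The second bound
in \eqref{eq:sqrt} now comes from \eqref{eq:dyn}. The third is Markov's
inequality, because $Y_i(t)=0$ means $K_i(t)=-\delta_it$.
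\end{proof}

Fix $j\in\J$, and let a hat denote the scaling of station $j$:
\[
\hat f(t)=\delta_jf(t/\delta_j^2).
\]
We compare $N$ with the process
$N^0(t)=\sum_qU_q(\lfloor\nu_qt\rfloor)$, which is independent of $X(0)$.
The following standard consequence of Donsker's theorem is also proved in
Appendix~\ref{app:noise}.

\begin{lemma}\label{lem:fclt}
As $r\to0$, $\|\hat N-\hat N^0\|_H\to0$ in probability for every $H>0$, and
$\hat N^0$ converges weakly to a driftless Brownian motion. With $u$ as in
\eqref{eq:u}, $u'\hat N^0\Rightarrow\sigma_jB$, where $B$ is a standard
Brownian motion.
\end{lemma}

\subsection{Proof of Proposition~\ref{pro:step}}\label{sec:step}

We use induction on $j$. For $\ell<j$, the proposition for station $\ell$,
with $\eta_k=0$ for $k\ne\ell$, shows that $\delta_\ell Z_\ell(0)$ converges
in distribution. Since $\delta_j/\delta_\ell\to0$,
\begin{equation}\label{eq:ind}
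\hat Z_\ell(0)\to0\quad\text{in probability},\qquad \ell<j .
\end{equation}
For $j=1$ this is vacuous. Fix a horizon $H\ge1$, and set
\[
a=1-w_{jj}>0,\qquad v=u-e^{(j)},\qquad
V=v'\hat Z=\sum_{\ell<j}w_{\ell j}\hat Z_\ell\ge0 .
\]

\medskip\noindent\textbf{Step 1: the lighter stations are negligible.}
We claim that
\begin{equation}\label{eq:ssc}
\|V\|_H\to0\quad\text{in probability}.
\end{equation}
Let $g=(I-P)v$. By \eqref{eq:dyn}, for $s\le t$,
\[
V(t)-V(s)=v'\big(\hat N(t)-\hat N(s)\big)
+\sum_{i\in\J}g_i\big(\hat K_i(t)-\hat K_i(s)\big).
\]
For $i<j$, \eqref{eq:w} gives $g_i=P_{ij}\ge0$, and we bound the increment
of $\hat K_i$ from above by \eqref{eq:upper}. For $i\ge j$ we have
$g_i=-(Pv)_i\le0$, and the increment is at least
$-(\delta_i/\delta_j)(t-s)\ge-(t-s)$ because $Y_i$ is nondecreasing. Thus
\[
V(t)\le V(s)+C\big(\osc(\hat N,[s,t])+t-s\big).
\]
Take $h>0$ and let $s$ be the last multiple of $h$ not exceeding $t$. This
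yields
\[
\|V\|_H\le\max_{0\le n\le H/h}V(nh)
+C\sup_{\substack{0\le s\le t\le H\\ t-s\le h}}|\hat N(t)-\hat N(s)|+Ch .
\]
Each $V(nh)$ is distributed as $V(0)$, so for fixed $h$ the maximum tends to
zero in probability by \eqref{eq:ind}. By Lemma~\ref{lem:fclt}, $\hat N$ has
a weak limit with continuous paths. Letting $r\to0$ and then $h\to0$ proves
\eqref{eq:ssc}.

\medskip\noindent\textbf{Step 2: station $j$ is a single queue.}
Let $W=u'\hat Z=\hat Z_j+V$. Since $\hat K_j(t)=\hat Y_j(t)-t$, equations
\eqref{eq:dyn} and \eqref{eq:IPu} give, for $0\le s\le H$,
\begin{equation}\label{eq:W}
W(H)=W(s)+\xi(H)-\xi(s)+a\big(\hat Y_j(H)-\hat Y_j(s)\big)
+\epsilon(H)-\epsilon(s),
\end{equation}
where
\[
\xi(t)=u'\hat N^0(t)-at,\qquad
\epsilon=u'(\hat N-\hat N^0)-\sum_{i>j}w_{ij}\hat K_i .
\]
For $i>j$, the identity $\E Y_i(t)=\delta_it$ from \eqref{eq:upper} gives
\[
\E\|\hat K_i\|_H\le\E\hat Y_i(H)+H\delta_i/\delta_j=2H\delta_i/\delta_j\to0 .
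\]
Together with Lemma~\ref{lem:fclt}, this shows that $\|\epsilon\|_H\to0$ in
probability. Define
\[
M_H=\sup_{0\le s\le H}\big(\xi(H)-\xi(s)\big)\ge0 .
\]
Since $W(s)\ge0$ and $\hat Y_j$ is nondecreasing, \eqref{eq:W} implies
$W(H)\ge M_H-2\|\epsilon\|_H$.

For the reverse inequality, suppose that $\hat Y_j(H)>0$. Then the set
$\{s\le H:\hat Z_j(s)=0\}$ is not empty. On this set $W(s)=V(s)$, and
$\hat Y_j(H)-\hat Y_j(s)\to0$ as $s$ approaches its supremum. So
\eqref{eq:W} implies $W(H)\le\|V\|_H+M_H+2\|\epsilon\|_H$. As
$\hat Z_j=W-V$, we conclude that
\begin{equation}\label{eq:single}
|\hat Z_j(H)-M_H|\le\|V\|_H+2\|\epsilon\|_H
\quad\text{on }\{\hat Y_j(H)>0\}.
\end{equation}
The right side tends to zero in probability, and
$\Prob\{\hat Y_j(H)=0\}\le C/\sqrt H$ by \eqref{eq:sqrt}. Because
$x\mapsto e^{\eta_jx}$ is Lipschitz on $\R_+$ with values in $[0,1]$,
\begin{equation}\label{eq:forget}
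\limsup_{r\to0}\E\big|e^{\eta_j\hat Z_j(H)}-e^{\eta_jM_H}\big|
\le C/\sqrt H .
\end{equation}

\medskip\noindent\textbf{Step 3: the heavier stations are frozen.}
By the second bound in \eqref{eq:sqrt},
\begin{equation}\label{eq:frozen}
\E\big|G_{j+1}(Z(H/\delta_j^2))-G_{j+1}(Z(0))\big|
\le C\sqrt H\sum_{k>j}|\eta_k|\,\delta_k/\delta_j\to0 .
\end{equation}
Stationarity gives
\[
\E G_j(Z(0))=\E\big[e^{\eta_j\hat Z_j(H)}\,G_{j+1}(Z(H/\delta_j^2))\big].
\]
We replace the two factors on the right using \eqref{eq:forget} and
\eqref{eq:frozen}. Since $M_H$ is a function of $N^0$, it is independent of
$Z(0)$, and therefore
\begin{equation}\label{eq:last}
\limsup_{r\to0}\Big|\E G_j(Z(0))-\E\big[e^{\eta_jM_H}\big]\,
\E G_{j+1}(Z(0))\Big|\le C/\sqrt H .
\end{equation}
By Lemma~\ref{lem:fclt}, the continuous mapping theorem and time reversal of
Brownian motion,
\[
M_H\Rightarrow M_H^*:=\sup_{0\le t\le H}\big(\sigma_jB(t)-at\big)
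\quad\text{as } r\to0 .
\]
So \eqref{eq:last} holds with $M_H^*$ in place of $M_H$. As $H\to\infty$,
$M_H^*$ increases to $\sup_{t\ge0}(\sigma_jB(t)-at)$. This supremum is
exponential with mean $\sigma_j^2/(2a)=\lambda_jd_j$
\citep[Chapter~1]{Harr1985}; it is zero if $\sigma_j=0$. Hence
$\E e^{\eta_jM_H^*}\to1/(1-\lambda_jd_j\eta_j)$, and letting $H\to\infty$
completes the induction. \qed

\begin{thebibliography}{99}

\bibitem[Billingsley(1999)]{Bill1999}
P.~Billingsley.
\newblock \emph{Convergence of Probability Measures}, 2nd edition.
\newblock Wiley, 1999.

\bibitem[Braverman et~al.(2017)]{BDM}
A.~Braverman, J.~G. Dai and M.~Miyazawa.
\newblock Heavy traffic approximation for the stationary distribution of a
generalized Jackson network: the BAR approach.
\newblock \emph{Stochastic Systems}, 7(1):143--196, 2017.

\bibitem[Budhiraja and Lee(2009)]{BudhLee2009}
A.~Budhiraja and C.~Lee.
\newblock Stationary distribution convergence for generalized Jackson
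networks in heavy traffic.
\newblock \emph{Mathematics of Operations Research}, 34(1):45--56, 2009.

\bibitem[Chen and Mandelbaum(1991)]{ChenMand1991}
H.~Chen and A.~Mandelbaum.
\newblock Stochastic discrete flow networks: diffusion approximations and
bottlenecks.
\newblock \emph{Annals of Probability}, 19(4):1463--1519, 1991.

\bibitem[Chen et~al.(2025)]{CDG}
Z.-Q. Chen, J.~G. Dai and J.~Guang.
\newblock Functional limits of generalized Jackson networks in multi-scale
heavy traffic.
\newblock arXiv:2508.17015, 2025.

\bibitem[Dai et~al.(2023)]{DGX}
J.~G. Dai, P.~Glynn and Y.~Xu.
\newblock Asymptotic product-form steady-state for generalized Jackson
networks in multi-scale heavy traffic.
\newblock arXiv:2304.01499, 2023. Published in \emph{Operations Research},
doi:10.1287/opre.2023.0184.

\bibitem[Dai and Huo(2024)]{DaiHuo}
J.~G. Dai and D.~Huo.
\newblock Asymptotic product-form steady-state for multiclass queueing
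networks with SBP service policies in multi-scale heavy traffic.
\newblock arXiv:2403.04090, 2024.

\bibitem[Gamarnik and Zeevi(2006)]{GamaZeev2006}
D.~Gamarnik and A.~Zeevi.
\newblock Validity of heavy traffic steady-state approximations in
generalized Jackson networks.
\newblock \emph{Annals of Applied Probability}, 16(1):56--90, 2006.

\bibitem[Guang et~al.(2024)]{GCD}
J.~Guang, X.~Chen and J.~G. Dai.
\newblock Uniform moment bounds for generalized Jackson networks in
multi-scale heavy traffic.
\newblock arXiv:2401.14647, 2024. Published in \emph{Mathematics of
Operations Research}, doi:10.1287/moor.2024.0408.

\bibitem[Guang et~al.(2025)]{GCDG}
J.~Guang, X.~Chen, J.~G. Dai and P.~W. Glynn.
\newblock Asymptotic product-form steady-state distribution for
semimartingale reflecting Brownian motion in multi-scaling regime.
\newblock arXiv:2503.19710, 2025.

\bibitem[Gut(2009)]{Gut2009}
A.~Gut.
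\newblock \emph{Stopped Random Walks}, 2nd edition.
\newblock Springer, 2009.

\bibitem[Harrison(1985)]{Harr1985}
J.~M. Harrison.
\newblock \emph{Brownian Motion and Stochastic Flow Systems}.
\newblock Wiley, 1985.

\bibitem[Harrison and Reiman(1981)]{HarrReim1981}
J.~M. Harrison and M.~I. Reiman.
\newblock Reflected Brownian motion on an orthant.
\newblock \emph{Annals of Probability}, 9(2):302--308, 1981.

\bibitem[Jackson(1957)]{Jack1957}
J.~R. Jackson.
\newblock Networks of waiting lines.
\newblock \emph{Operations Research}, 5(4):518--521, 1957.

\bibitem[Puhalskii(2025)]{Puha2025}
A.~Puhalskii.
\newblock On tightness and exponential tightness in generalised Jackson
networks.
\newblock arXiv:2511.00873, 2025.

\bibitem[Reiman(1984)]{Reim1984}
M.~I. Reiman.
\newblock Open queueing networks in heavy traffic.
\newblock \emph{Mathematics of Operations Research}, 9(3):441--458, 1984.

\end{thebibliography}

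\appendix

\section{Renewal estimates and the Brownian limit}\label{app:noise}

We use two textbook facts about a random walk $S$ in $\R^d$ whose steps are
i.i.d., square integrable and of mean zero. First, by Doob's inequality and
Wald's identity \citep{Gut2009},
\begin{equation}\label{eq:doob}
\E\max_{n\le\kappa}|S(n)|^2\le4\,\E|S(1)|^2\,\E\kappa
\end{equation}
for every integrable stopping time $\kappa$. Second, by Donsker's theorem
\citep{Bill1999}, $\delta S(\lfloor\cdot/\delta^2\rfloor)$ converges weakly
as $\delta\to0$ to a driftless Brownian motion with the covariance matrix of
$S(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $\beta=1+\max_i\lambda_i$, so that $\tau_q(t)\le\beta t$. Consider the
stopping time
\[
\kappa_q(t)=\min\{n:T_q(1)+\cdots+T_q(n)>\beta t\},
\]
which does not depend on $r$. The elementary renewal theorem gives
$\E\kappa_q(t)\le Ct$ for $t\ge1$. By time $t$ the clock has used up
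$T_q(n)$ for every $n<A_q(t)$. Hence
\begin{equation}\label{eq:kappa}
A_q(t)\le\kappa_q(t),\qquad
\|\bar R_q\|_t\le\bar R_q(0)+\max_{n\le\kappa_q(t)}T_q(n).
\end{equation}
By Wald's identity, for $t\ge1$,
\begin{equation}\label{eq:wald}
\E\max_{n\le\kappa_q(t)}T_q(n)^2\le\E\sum_{n\le\kappa_q(t)}T_q(n)^2\le Ct .
\end{equation}

We first bound $\E\bar R_q(0)$; compare Lemma~4.5 of \citet{BDM}. For $x>0$,
stationarity gives
\[
t\,\E[\bar R_q(0)\wedge x]=\E\int_0^t(\bar R_q(s)\wedge x)\,ds .
\]
We split the times $s$ into three sets.
\begin{itemize}
\item[(i)] $A_q(s)=0$. Every station is reachable, so the clock rings
eventually with probability one. For fixed $r$ and $x$, the expected
contribution is therefore $o(t)$ as $t\to\infty$.
\item[(ii)] $A_q(s)=n\ge1$ and the clock is running. Then $\bar R_q$
decreases from $T_q(n)$ at speed at least $\nu_q$, and contributes at most
$T_q(n)^2/(2\nu_q)$. By \eqref{eq:kappa} and \eqref{eq:wald}, the sum over
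$n$ has mean at most $Ct$.
\item[(iii)] $A_q(s)=n\ge1$ and the clock is stopped, that is, $q=(\sv,i)$
and $Z_i(s)=0$. Then $\bar R_q(s)=T_q(n)$. The job that will use $T_q(n)$
has not yet reached station $i$, so the event $\{A_q(s)=n,\,Z_i(s)=0\}$ is
independent of $T_q(n)$. Since $\E T_q(n)=1$, the expected contribution of
all such times is at most $t$.
\end{itemize}
Dividing by $t$, and letting $t\to\infty$ and then $x\to\infty$, we get
$\E\bar R_q(0)\le C$.

Now \eqref{eq:kappa} and \eqref{eq:wald} give
$\E\|\bar R_q\|_t\le C\sqrt t$, and \eqref{eq:doob} gives
$\E\max_{n\le\kappa_q(t)}|U_q(n)|\le C\sqrt t$. The bound on $\E\|N\|_t$
follows from \eqref{eq:N}. The same argument applies to
\[
A_q(t)-\tau_q(t)=\sum_{n\le A_q(t)}\big(1-T_q(n)\big)
+\bar R_q(t)-\bar R_q(0). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sigma}
With $u$ as in \eqref{eq:u}, $\sum_q\nu_q\Var(u'U_q(1))=\sigma_j^2$.
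\end{lemma}

\begin{proof}
An arrival clock $(\ex,i)$ contributes $\alpha_iu_i^2c_{\ex,i}^2$. Since
$\E[u'\Phi_i(1)]=w_{ij}$, a service clock $(\sv,i)$ contributes
$\lambda_i(w_{ij}-u_i)^2c_{\sv,i}^2+\lambda_i\Var(u'\Phi_i(1))$. The terms
in $c_{\ex,i}^2$ and $c_{\sv,i}^2$ agree with those in \eqref{eq:sigma}.
Moreover,
\[
\Var(u'\Phi_i(1))=\sum_kP_{ik}u_k^2-w_{ij}^2
=w_{ij}(1-w_{ij})-\sum_{k<j}P_{ik}w_{kj}(1-w_{kj}).
\]
Using $\sum_i\lambda_iP_{ik}=\lambda_k-\alpha_k$, we obtain
\[
\sum_i\lambda_i\Var(u'\Phi_i(1))
=\sum_{i<j}\alpha_iw_{ij}(1-w_{ij})
+\sum_{i\ge j}\lambda_iw_{ij}(1-w_{ij}),
\]
which is the rest of \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fclt}]
Write $\delta=\delta_j$. By Donsker's theorem, the processes
$\tilde U_q(t)=\delta U_q(\lfloor t/\delta^2\rfloor)$ converge jointly to
independent Brownian motions. Since $\hat N^0(t)=\sum_q\tilde U_q(\nu_qt)$,
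this and Lemma~\ref{lem:sigma} prove the assertions about $\hat N^0$.

Lemmas~\ref{lem:noise} and~\ref{lem:idle} give
$\E|A_q(t)-\nu_qt|\le C\sqrt t$ for $t\ge1$. Hence
$\delta^2A_q(t/\delta^2)\to\nu_qt$ in probability for each $t$, and by
monotonicity the convergence is uniform on $[0,H]$. The limit of
$\tilde U_q$ has continuous paths, so
\[
\sup_{t\le H}\big|\tilde U_q\big(\delta^2A_q(t/\delta^2)\big)
-\tilde U_q(\nu_qt)\big|\to0\quad\text{in probability}.
\]
By \eqref{eq:N}, it remains to show that
$\delta\|\bar R_q\|_{H/\delta^2}\to0$ in probability. We use
\eqref{eq:kappa}. The term $\delta\bar R_q(0)$ has mean at most $C\delta$.
Finite variance and the Borel--Cantelli lemma give $T_q(n)/\sqrt n\to0$
almost surely, and $\kappa_q(t)/t\to\beta$ almost surely by the strong law.
Therefore $\delta\max_{n\le\kappa_q(H/\delta^2)}T_q(n)\to0$ as well.
\end{proof}

\end{document}
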